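\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\Pb}{{\bf P}}

\begin{document}

\title{Parabolic power concavity for the fractional heat equation\\ and exit times of stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a bounded convex domain in $\R^n$, let $0<\alpha<2$, and let $u$ solve
$$
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\alpha/2}u=1 & \mbox{in}\quad\Omega\times(0,\infty),\\
u=0 & \mbox{in}\quad(\R^n\setminus\Omega)\times(0,\infty),\\
u(x,0)=0 & \mbox{in}\quad\Omega.
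\end{array}
\right.
$$
We prove that $u(x,\sigma^\alpha)^{1/\alpha}$ is concave in $(x,\sigma)$. This follows from a concavity property of the whole distribution of the exit time $\tau$ of the isotropic $\alpha$-stable process, which holds jointly in the starting point and the domain. We also show that, for $n\ge2$ and $p>0$, the function $(\E_x\tau^p)^{1/(\alpha p)}$ is concave in every bounded convex domain if and only if $p\le 1+1/\alpha$.
\end{abstract}

\section{Introduction}
The subject of this paper is the nonlocal boundary value problem
\begin{eqnarray}
\label{eq:1.1}
 & & \partial_t u+(-\Delta)^{\alpha/2}u=f\qquad\mbox{in}\quad D:=\Omega\times(0,\infty),\\
\label{eq:1.2}
 & & u=0\qquad\mbox{if}\quad x\notin\Omega\quad\mbox{or}\quad t=0,
\end{eqnarray}
where $0<\alpha<2$, $f\ge0$, and $\Omega$ is a bounded convex domain in $\R^n$ $(n\ge1)$. We ask whether the convexity of $\Omega$ forces the solution to be power concave in space and time together. We use the following notions, the second of which is due to Ishige and Salani \cite{IS}.

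\begin{definition}
Let $p,\beta>0$. A nonnegative function $v$ on a convex set is {\em $p$-concave} if $v^p$ is concave. A nonnegative function $u$ on $D$ is {\em $\beta$-parabolically $p$-concave} if $u(x,\sigma^{1/\beta})^p$ is concave in $(x,\sigma)\in D$.
\end{definition}

For the Laplacian the theory is classical. The torsion function of a convex domain is $(1/2)$-concave (see \cite{Borell, Ken}), and the Dirichlet heat flow preserves log-concavity \cite{BL}. Ishige and Salani \cite{IS} proved that, for $\alpha=2$ and $f=1$, the solution of \eqref{eq:1.1}--\eqref{eq:1.2} is $(1/2)$-parabolically $(1/2)$-concave. They also treated power concave sources.

For $\alpha<2$ progress is recent. Ba\~nuelos asked whether the fractional torsion function is power concave. Kulczycki \cite{Kul} proved its concavity for $\alpha=1$, $n=2$, and formulated a conjecture for all $\alpha$. Li and Shi \cite{LiShi} obtained strict concavity for $\alpha=1$. The conjecture has now been settled by Liu, Shi and Zhang.

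\begin{theorem} {\rm \cite{LSZ}.}
\label{Theorem:1.1}
Let $\Omega\subset\R^n$ $(n\ge2)$ be a bounded convex domain. Let $u$ solve $(-\Delta)^{\alpha/2}u=f$ in $\Omega$, with $u=0$ outside $\Omega$.
\begin{itemize}
\item[{\rm (i)}] If $f=1$, then the Hessian of $u^{1/\alpha}$ is negative definite in $\Omega$.
\item[{\rm (ii)}] If $f$ is positive and $q$-concave with $1\le q<\infty$, then $u$ is $q/(1+\alpha q)$-concave.
\end{itemize}
\end{theorem}

On the parabolic side there are results for intervals and rectangles \cite{BKM} and for the Cauchy problem in $\R^n$ \cite{GI}. We know of no earlier power concavity theorem for \eqref{eq:1.1} in a general convex domain. Our first result provides one for every order $\alpha$.

\begin{theorem}
\label{Theorem:1.2}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $u$ be a classical solution of \eqref{eq:1.1}--\eqref{eq:1.2}.
\begin{itemize}
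\item[{\rm (i)}] If $0<\alpha<2$ and $f=1$, then $u$ is $(1/\alpha)$-parabolically $(1/\alpha)$-concave. It is not $(1/\alpha)$-parabolically $p$-concave for any $p>1/\alpha$.
\item[{\rm (ii)}] If $1\le\alpha<2$ and $f=f(x)$ is $q$-concave with $1\le q<\infty$, then $u$ is $(1/\alpha)$-parabolically $q/(1+\alpha q)$-concave.
\end{itemize}
\end{theorem}

Assertion (i) is a special case of a statement on exit times. Let $X$ be the isotropic stable process with generator $-(-\Delta)^{\alpha/2}$, and let $\tau_\Omega$ be its first exit time from $\Omega$. The random variable $T_\Omega:=\tau_\Omega^{1/\alpha}$ scales like a length. For $r>0$ and $0<a\le\infty$ put
$$
N_r(x,a;\Omega):=\big(\E_x\min\{T_\Omega,a\}^r\big)^{1/r}.
$$
The solution in Theorem~\ref{Theorem:1.2}~(i) is $u(x,t)=N_\alpha(x,t^{1/\alpha};\Omega)^\alpha$. Throughout the paper $0<\lambda<1$, and
$$
x_\lambda:=(1-\lambda)x_0+\lambda x_1,\quad a_\lambda:=(1-\lambda)a_0+\lambda a_1,\quad
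\Omega_\lambda:=(1-\lambda)\Omega_0+\lambda\Omega_1 .
$$

\begin{theorem}
\label{Theorem:1.3}
Let $0<\alpha<2$. For bounded convex domains $\Omega_i\subset\R^n$, points $x_i\in\Omega_i$ and $a_i\in(0,\infty]$ $(i=0,1)$, consider the inequality
\begin{equation}
\label{eq:1.3}
N_r(x_\lambda,a_\lambda;\Omega_\lambda)\ge(1-\lambda)N_r(x_0,a_0;\Omega_0)+\lambda N_r(x_1,a_1;\Omega_1).
\end{equation}
\begin{itemize}
\item[{\rm (i)}] It holds for $0<r\le\max\{1,\alpha\}$.
\item[{\rm (ii)}] It holds for $0<r\le1+\alpha$ if $\alpha\ge1$, or if $a_0=a_1=\infty$.
\item[{\rm (iii)}] If $n\ge2$ and $r>1+\alpha$, there is a bounded convex domain $\Omega$ in which $N_r(\cdot,\infty;\Omega)$ is not concave.
\end{itemize}
\end{theorem}

The choice $r=\alpha$, $a_0=a_1=\infty$, $\Omega_0=\Omega_1$ gives back the $(1/\alpha)$-concavity in Theorem~\ref{Theorem:1.1}~(i), without strictness. Parts (ii) and (iii) determine exactly which moments $\E_x\tau_\Omega^p$, $p>0$, share this scale-invariant concavity: those with $p\le1+1/\alpha$. The case $r=1$ concerns the entire law of the exit time.

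\begin{corollary}
\label{Corollary:1.1}
Let $0<\alpha<2$. The following quantities are concave functions of $(x,\Omega)$, where $\Omega$ is a bounded convex domain, $x\in\Omega$, and domains are added in the sense of Minkowski:
\begin{itemize}
\item[{\rm (i)}] $\E_x\phi(T_\Omega)$, for every continuous, concave and nondecreasing $\phi:[0,\infty)\to\R$;
\item[{\rm (ii)}] $\int_0^\beta Q_{x,\Omega}(b)\,db$ for every $\beta\in(0,1)$, where $Q_{x,\Omega}$ is the quantile function of $T_\Omega$ under $\Pb_x$.
\end{itemize}
\end{corollary}

We follow the concave envelope method of \cite{ALL, BS, IS}, in the Minkowski convolution form of \cite{IS2}. Two ingredients make it work here.

The first is a convexity inequality for $w^{1+\alpha-m}(-\Delta)^{\alpha/2}(w^m)$, valid for $m\le1+\alpha$ (Lemma~\ref{Lemma:3.1}). Its weights are those of the local computations in \cite{Ken, IS}. This lemma already yields the stationary concavity in Theorem~\ref{Theorem:1.1}, and for that we claim no priority.

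The second concerns time. In the envelope argument, $\partial_t$ produces the function $v^\alpha\sigma^{1-\alpha}$, which has to be convex. For $\alpha<1$ it is concave, so the scheme of \cite{IS} breaks down. We therefore freeze the time horizon and introduce the time already elapsed as a new variable. The equation in this variable has the required concavity for every $\alpha$, and it reaches all the moments in Theorem~\ref{Theorem:1.3}~(i) at once.

Two questions remain open for $\alpha<1$. We do not know whether Theorem~\ref{Theorem:1.2}~(ii) holds, or whether \eqref{eq:1.3} holds for finite $a_i$ and $1<r\le1+\alpha$.

Section~2 collects notation and standard facts on the killed process. Section~3 contains the main theorem and the proof of Theorem~\ref{Theorem:1.3}~(i). In Section~4 we deduce Corollary~\ref{Corollary:1.1} and a Brunn--Minkowski inequality for the heat energy. Section~5 deals with source terms, higher moments and optimality.

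\section{Preliminaries}
We write $L:=(-\Delta)^{\alpha/2}$, that is,
\begin{equation}
\label{eq:2.1}
Lw(x)=\frac{A}{2}\int_{\R^n}\frac{2w(x)-w(x+h)-w(x-h)}{|h|^{n+\alpha}}\,dh,\qquad A=A(n,\alpha)>0.
\end{equation}
For functions of several variables, $L$ acts in $x$. A solution of \eqref{eq:1.1}--\eqref{eq:1.2} is called {\em classical} if it is continuous in $\R^n\times[0,\infty)$, is $C^1$ with respect to $t$ in $D$, and satisfies $u(\cdot,t)\in C^\gamma_{\rm loc}(\Omega)$ for some $\gamma>\alpha$ and every $t>0$. Classical stationary solutions are defined in the same way.

We shall use the following immediate consequence of \eqref{eq:2.1}. If $w$ vanishes outside $\Omega$ and attains a positive maximum at $x$, then
\begin{equation}
\label{eq:2.2}
Lw(x)>0 .
\end{equation}
In particular, classical solutions obey the comparison principle.

Let $\Omega$ be a bounded convex domain and $S(x,t):=\Pb_x(\tau_\Omega>t)$. The following facts are standard; see \cite{Book} for (a), (b) and \cite{RS, Sil} for (c).
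\begin{itemize}
\item[(a)] $S$ is continuous in $\R^n\times(0,\infty)$, positive for $x\in\Omega$ and zero for $x\notin\Omega$. It is nonincreasing in $t$ and decays exponentially as $t\to\infty$.
\item[(b)] $S(\cdot,t)=e^{-tL_\Omega}1$, where $L_\Omega$ is the self-adjoint Dirichlet realization of $L$ in $L^2(\Omega)$. For $t>0$, $e^{-tL_\Omega}$ maps $L^2(\Omega)$ boundedly into $L^\infty(\Omega)$.
\item[(c)] Let $w\in L^\infty(\R^n)$ satisfy $Lw=F$ in $\Omega$ in the sense of distributions. If $F$ is bounded, then $w\in C^\gamma_{\rm loc}(\Omega)$ for all $\gamma<\alpha$. If $F\in C^\beta_{\rm loc}(\Omega)$, then $w\in C^\gamma_{\rm loc}(\Omega)$ for all $\gamma<\alpha+\beta$.
\end{itemize}

Let $t_*>0$ and let $\omega$ be absolutely continuous on $[0,t_*]$. By (b) and the spectral theorem,
\begin{equation}
\label{eq:2.3}
L\int_0^{t_*}\omega(t)S(\cdot,t)\,dt=\omega(0)-\omega(t_*)S(\cdot,t_*)+\int_0^{t_*}\omega'(t)S(\cdot,t)\,dt
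\end{equation}
in $\Omega$, in the sense of distributions.

If $\omega\in C^\infty([0,t_*])$, all the terms in \eqref{eq:2.3} are smooth in $\Omega$, and the identity holds pointwise. Indeed, the functions $L_\Omega^kS(\cdot,t_*)$ are bounded by (b), so $S(\cdot,t_*)$ is smooth by repeated use of (c). The integrals on the two sides of \eqref{eq:2.3} have the same form, so another iteration of (c) shows that they are smooth.

Taking $\omega=1$, we see that
\begin{equation}
\label{eq:2.4}
u(x,t)=\int_0^tS(x,s)\,ds=\E_x\min\{\tau_\Omega,t\}
\end{equation}
is the classical solution of \eqref{eq:1.1}--\eqref{eq:1.2} with $f=1$.

Finally, let ${\cal C}(\Omega)$ be the class of nonnegative functions on $\R^n$ that vanish outside $\Omega$ and are concave and upper semicontinuous on $\overline\Omega$. For $w\in{\cal C}(\Omega)$ the set
$$
K(w):=\{(x,z):x\in\overline\Omega,\ 0\le z\le w(x)\}
$$
is compact and convex. Let $w(x)>0$ and $m>0$. Near $x$ the function $w$ lies below an affine function that agrees with it at $x$. Hence
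$$
2w(x)^m-w(x+h)^m-w(x-h)^m\ge-C|h|^2\qquad\mbox{for small }h.
$$
Therefore $L(w^m)(x)$ is well defined in $(-\infty,\infty]$, and
\begin{equation}
\label{eq:2.5}
L(w^m)(x)=A\lim_{\delta\to0}\int_{|h|>\delta}\frac{w(x)^m-w(x+h)^m}{|h|^{n+\alpha}}\,dh .
\end{equation}

\section{Main theorem}
We begin with the convolution that plays the role of the concave envelope.

\begin{definition}
\label{Definition:3.1}
For $i=0,1$, let $\Omega_i$ be a bounded convex domain, $0\le a_i<\infty$ and $Q_i:=\overline{\Omega_i}\times[0,a_i]$. Let $v_i\ge0$ be continuous on $Q_i$ and equal to zero for $x\notin\Omega_i$. Let ${\cal K}_i$ be the convex hull of $\{(P,z):P\in Q_i,\ 0\le z\le v_i(P)\}$. The {\em concave convolution} of $v_0$ and $v_1$ is
$$
W(P):=\max\{z:(P,z)\in(1-\lambda){\cal K}_0+\lambda{\cal K}_1\},\qquad
P\in Q_\lambda:=\overline{\Omega_\lambda}\times[0,a_\lambda].
$$
We set $W(x,\sigma):=0$ for $x\notin\overline{\Omega_\lambda}$.
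\end{definition}

The sets ${\cal K}_i$ are compact and convex. Hence $W$ is concave and upper semicontinuous on $Q_\lambda$. Moreover,
\begin{equation}
\label{eq:3.1}
W((1-\lambda)P_0+\lambda P_1)\ge(1-\lambda)v_0(P_0)+\lambda v_1(P_1),\qquad P_i\in Q_i .
\end{equation}

For a bounded convex domain $\Omega$, $0<a<\infty$ and $r>0$, define
\begin{equation}
\label{eq:3.2}
U(x,\sigma):=\int_\sigma^aS(x,b^\alpha-\sigma^\alpha)\,b^{r-1}\,db,\qquad 0\le\sigma\le a .
\end{equation}
Equivalently, $\sigma^r+rU(x,\sigma)=\E_x\min\{(\sigma^\alpha+\tau_\Omega)^{1/\alpha},a\}^r$ for $x\in\Omega$. Thus $\sigma^\alpha$ is the time already elapsed when the process starts from $x$. In particular,
\begin{equation}
\label{eq:3.3}
rU(x,0)=N_r(x,a;\Omega)^r .
\end{equation}

\begin{theorem}
\label{Theorem:3.1}
Let $0<\alpha<2$, $m:=\max\{1,\alpha\}$ and $0<r<m$. Let $\Omega_0,\Omega_1$ be bounded convex domains and $0<a_0,a_1<\infty$. For $i\in\{0,1,\lambda\}$, let $U_i$ be the function \eqref{eq:3.2} associated with $\Omega_i$ and $a_i$, and put
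$$
v_i(x,\sigma):=\big(\sigma^{m-r}U_i(x,\sigma)\big)^{1/m}.
$$
Then the concave convolution $W$ of $v_0$ and $v_1$ satisfies $W\le v_\lambda$ in $Q_\lambda$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}
\label{Lemma:3.1}
Let $0<m\le1+\alpha$, and let $\lambda_1,\dots,\lambda_\ell>0$ have sum one. Let $w\in{\cal C}(\Omega)$, $w_j\in{\cal C}(\Omega^j)$ and $x_j\in\overline{\Omega^j}$, where $\Omega$ and the $\Omega^j$ are bounded convex domains. Assume that
$$
\sum_j\lambda_jK(w_j)\subset K(w),\qquad x=\sum_j\lambda_jx_j,\qquad w(x)=\sum_j\lambda_jw_j(x_j)>0 .
$$
Then, with $J:=\{j:w_j(x_j)>0\}$,
\begin{equation}
\label{eq:3.4}
w(x)^{1+\alpha-m}L(w^m)(x)\le\sum_{j\in J}\lambda_j\,w_j(x_j)^{1+\alpha-m}L(w_j^m)(x_j).
\end{equation}
\end{lemma}
{\bf Proof.}
We express $L(w^m)(x)$ through the radial function of $K(w)$ about the point $(x,0)$. For $\xi\in\R^n$ put
$$
e(\xi):=\max\big\{z\ge0:\big(x+w(x)z\xi,\ w(x)z\big)\in K(w)\big\}\in(0,\infty),
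$$
and let
$$
\Lambda(e):=\int_e^1z^{m-1-\alpha}\,dz,\qquad e>0 .
$$
We claim that
\begin{equation}
\label{eq:3.5}
w(x)^{\alpha-m}L(w^m)(x)=mA\lim_{\delta\to0}\int_{|\xi|>\delta}\frac{\Lambda(e(\xi))}{|\xi|^{n+\alpha}}\,d\xi .
\end{equation}

Replacing $w$ by $h\mapsto w(x+w(x)h)/w(x)$, we may assume that $x=0$ and $w(0)=1$. For $z>0$ put $\chi(h,z):={\bf 1}_{\{z\le1\}}-{\bf 1}_{\{z\le w(h)\}}$. By \eqref{eq:2.5},
\begin{equation}
\label{eq:3.6}
L(w^m)(0)=mA\lim_{\delta\to0}\iint_{|h|>\delta}\chi(h,z)\,z^{m-1}|h|^{-n-\alpha}\,dh\,dz .
\end{equation}
The function $w$ is bounded, and it is Lipschitz near the origin. So, on the set $\{\chi\ne0\}$, the variable $z$ is bounded, and $|z-1|\le C|h|$ if $h$ is small. Within this set, the regions $\{|h|>\delta\}$ and $\{|h|>\delta z\}$ therefore differ only at points where
$$
|z-1|\le C\delta,\qquad \big||h|-\delta\big|\le C\delta^2 .
$$
These points have measure $O(\delta^{n+2})$ and contribute $O(\delta^{2-\alpha})$ to the integral. Hence we may integrate over $\{|h|>\delta z\}$ in \eqref{eq:3.6}, and the integral remains absolutely convergent.

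Now substitute $h=z\xi$. Since $K(w)$ is convex and contains the origin,
$$
\chi(z\xi,z)={\bf 1}_{\{z\le1\}}-{\bf 1}_{\{z\le e(\xi)\}},
$$
while the measure becomes $z^{m-1-\alpha}|\xi|^{-n-\alpha}d\xi\,dz$. Integration in $z$ gives \eqref{eq:3.5}.

For $j\in J$ define $e_j$ in the same way from $w_j$ and $x_j$, and put $\mu_j:=\lambda_jw_j(x_j)/w(x)$. Then $\sum_{j\in J}\mu_j=1$. Setting $\bar e:=\sum_{j\in J}\mu_je_j(\xi)$, we have
\begin{eqnarray*}
\big(x+w(x)\bar e\xi,\ w(x)\bar e\big)
&=&\sum_{j\in J}\lambda_j\big(x_j+w_j(x_j)e_j(\xi)\xi,\ w_j(x_j)e_j(\xi)\big)\\
&&+\sum_{j\notin J}\lambda_j(x_j,0)\ \in\ K(w).
\end{eqnarray*}
Thus $e(\xi)\ge\bar e$. The function $\Lambda$ is decreasing, and it is convex because $m\le1+\alpha$. Consequently
$$
\Lambda(e(\xi))\le\sum_{j\in J}\mu_j\Lambda(e_j(\xi)).
$$
We insert this into \eqref{eq:3.5} and multiply by $w(x)$ to obtain \eqref{eq:3.4}. $\Box$

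\begin{lemma}
\label{Lemma:3.2}
Let $v_0,v_1$ and $W$ be as in Definition~{\rm\ref{Definition:3.1}}. Let $0<m\le1+\alpha$, and assume that $v_i(\cdot,\sigma)^m\in C^\gamma_{\rm loc}(\Omega_i)$ for some $\gamma>\alpha$ and all $\sigma\in[0,a_i]$. For every $P=(x,\sigma)\in Q_\lambda$ there are finitely many weights $\lambda_j>0$, indices $i(j)\in\{0,1\}$ and points $P_j=(x_j,\sigma_j)\in Q_{i(j)}$ such that, with $V_j:=v_{i(j)}(P_j)$,
\begin{equation}
\label{eq:3.7}
\sum_{i(j)=0}\lambda_j=1-\lambda,\quad\sum_{i(j)=1}\lambda_j=\lambda,\quad
P=\sum_j\lambda_jP_j,\quad W(P)=\sum_j\lambda_jV_j .
\end{equation}
If $(x_j,\sigma_j+h)\in Q_{i(j)}$, then
\begin{equation}
\label{eq:3.8}
W(x,\sigma+\lambda_jh)-W(x,\sigma)\ge\lambda_j\big[v_{i(j)}(x_j,\sigma_j+h)-v_{i(j)}(x_j,\sigma_j)\big].
\end{equation}
If $W(P)>0$, then $x\in\Omega_\lambda$ and, with $J:=\{j:V_j>0\}$,
\begin{equation}
\label{eq:3.9}
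W(P)^{1+\alpha-m}L(W^m)(P)\le\sum_{j\in J}\lambda_jV_j^{1+\alpha-m}L\big(v_{i(j)}^m\big)(P_j).
\end{equation}
\end{lemma}
{\bf Proof.}
The point $(P,W(P))$ belongs to $(1-\lambda){\cal K}_0+\lambda{\cal K}_1$. Hence it is a finite combination, with weights as in \eqref{eq:3.7}, of points $(P_j,z_j)$ with $0\le z_j\le v_{i(j)}(P_j)$. Since the ${\cal K}_i$ are convex,
\begin{equation}
\label{eq:3.10}
\sum_j\lambda_j{\cal K}_{i(j)}=(1-\lambda){\cal K}_0+\lambda{\cal K}_1 .
\end{equation}
Let $W_i\ge v_i$ be the concave function whose graph is the top of ${\cal K}_i$. The maximality of $W(P)$ and \eqref{eq:3.10} force
$$
z_j=V_j=W_{i(j)}(P_j).
$$
This proves \eqref{eq:3.7}. Moving only the $j$-th point gives \eqref{eq:3.8}.

If some $x_j$ belongs to the open set $\Omega_{i(j)}$, then $x\in\Omega_\lambda$. So $W$ vanishes for $x\in\partial\Omega_\lambda$, and likewise $W_i$ vanishes for $x\in\partial\Omega_i$. By \eqref{eq:3.10}, Lemma~\ref{Lemma:3.1} applies to $w:=W(\cdot,\sigma)$ and to $w_j:=W_{i(j)}(\cdot,\sigma_j)$, extended by zero. For $j\in J$ we have $w_j\ge v_{i(j)}(\cdot,\sigma_j)$ in $\R^n$, with equality at $x_j$. Hence
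$$
L(w_j^m)(x_j)\le L(v_{i(j)}^m)(P_j),
$$
and \eqref{eq:3.9} follows. $\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:3.1}.}
We first derive the equation satisfied by $v_i$, omitting the index $i$. With $s:=\sigma^\alpha$ and $p:=r/\alpha$,
\begin{equation}
\label{eq:3.11}
U=\frac1\alpha\int_0^{a^\alpha-s}(s+t)^{p-1}S(x,t)\,dt .
\end{equation}
For $0<\sigma<a$, Section~2 shows that $U$ is smooth in $x\in\Omega$ and $C^1$ in $\sigma$. Comparing \eqref{eq:2.3} with the derivative of \eqref{eq:3.11} in $s$, we get $LU=s^{p-1}/\alpha+\partial_sU$. It follows that $y:=v^m=\sigma^{m-r}U$ satisfies
\begin{equation}
\label{eq:3.12}
{\cal P}y:=\alpha Ly+(m-r)\sigma^{-\alpha}y-\sigma^{1-\alpha}\partial_\sigma y=\sigma^{m-\alpha}
\qquad\mbox{in}\quad\Omega\times(0,a).
\end{equation}
Put $R:=v/\sigma$ and $k:=\partial_\sigma v$. Then \eqref{eq:3.12} is equivalent to
\begin{equation}
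\label{eq:3.13}
\alpha v^{1+\alpha-m}L(v^m)=\sigma\,\Phi_k(R),
\end{equation}
where
$$
\Phi_k(R):=R^{1+\alpha-m}-(m-r)R^{1+\alpha}+mkR^\alpha .
$$

We need one bound on $k$ in each range of $\alpha$. Since $S\le1$ and $S$ is nonincreasing in $t$, formula \eqref{eq:3.2} gives $\partial_\sigma U\ge-\sigma^{r-1}$. If $\alpha\le1$, then $v=\sigma^{1-r}U$, and so
\begin{equation}
\label{eq:3.14}
k\ge-1\qquad(\alpha\le1).
\end{equation}
If $\alpha>1$, then $p<1$, and \eqref{eq:3.11} gives $\partial_\sigma U\le0$. Since $v^\alpha=\sigma^{\alpha-r}U$, this reads
\begin{equation}
\label{eq:3.15}
\alpha k\le(\alpha-r)R\qquad(\alpha>1).
\end{equation}

Each $v_i$ is continuous on $Q_i$. As $r<m$, it vanishes on the whole of $\partial Q_i$. By \eqref{eq:3.7}, $W$ vanishes on $\partial Q_\lambda$. We show that
\begin{equation}
\label{eq:3.16}
{\cal P}(W^m)(P)\le\sigma^{m-\alpha}\qquad\mbox{whenever}\quad W(P)>0,\quad P=(x,\sigma).
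\end{equation}

Apply Lemma~\ref{Lemma:3.2} at $P$. The point $P$ and the points $P_j$, $j\in J$, are interior points. By \eqref{eq:3.8}, the concave function $W(x,\cdot)$ is touched from below at $\sigma$ by a differentiable function. Hence it is differentiable at $\sigma$, and
$$
k:=\partial_\sigma W(P)=\partial_\sigma v_{i(j)}(P_j)\qquad\mbox{for every}\quad j\in J .
$$
With $R_j:=V_j/\sigma_j$, we obtain from \eqref{eq:3.9} and \eqref{eq:3.13}
\begin{equation}
\label{eq:3.17}
\alpha W^{1+\alpha-m}L(W^m)(P)\le\sum_{j\in J}\lambda_j\sigma_j\Phi_k(R_j).
\end{equation}

We claim that there is a concave function $\tilde\Phi$ on $[0,\infty)$ such that
\begin{equation}
\label{eq:3.18}
\tilde\Phi(0)=0,\qquad\tilde\Phi\le\Phi_k,\qquad\tilde\Phi(R_j)=\Phi_k(R_j)\quad(j\in J).
\end{equation}
If $\alpha\le1$, then
$$
\Phi_k(R)=(1+k)R^\alpha-(1-r)R^{1+\alpha}.
$$
This is concave by \eqref{eq:3.14}, and we take $\tilde\Phi:=\Phi_k$. If $\alpha>1$, we take
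$$
\tilde\Phi(R):=R-R^\alpha\big[(\alpha-r)R-\alpha k\big]_+ .
$$
The subtracted term is a product of two nonnegative, nondecreasing convex functions of $R$, so it is convex. The last condition in \eqref{eq:3.18} follows from \eqref{eq:3.15}. This proves the claim.

The weights $\lambda_j\sigma_j/\sigma$, $j\in J$, have sum at most one. We place the remaining weight at $R=0$ and use Jensen's inequality together with \eqref{eq:3.18}:
$$
\sum_{j\in J}\lambda_j\sigma_j\Phi_k(R_j)\le\sigma\,\tilde\Phi\big(W(P)/\sigma\big)\le\sigma\,\Phi_k\big(W(P)/\sigma\big).
$$
Combined with \eqref{eq:3.17}, this is \eqref{eq:3.16}.

Suppose now that $W\le v_\lambda$ fails. The upper semicontinuous function $Z:=W^m-v_\lambda^m$ then attains a positive maximum at an interior point $P$ of $Q_\lambda$, and $W(P)>0$. At this point $\partial_\sigma Z=0$, and $LZ>0$ by \eqref{eq:2.2}. Since $m>r$, we get ${\cal P}Z(P)>0$. This contradicts \eqref{eq:3.12} and \eqref{eq:3.16}. $\Box$
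\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.3}~(i).}
First let $r<m$ and $a_0,a_1<\infty$. Put $N_i:=N_r(x_i,a_i;\Omega_i)>0$ for $i\in\{0,1,\lambda\}$, and $\bar N:=(1-\lambda)N_0+\lambda N_1$. For small $\epsilon>0$, Theorem~\ref{Theorem:3.1} and \eqref{eq:3.1} give
$$
v_\lambda(x_\lambda,\epsilon\bar N)\ge(1-\lambda)v_0(x_0,\epsilon N_0)+\lambda v_1(x_1,\epsilon N_1).
$$
Divide by $\epsilon^{1-r/m}r^{-1/m}$ and let $\epsilon\to0$. By \eqref{eq:3.3},
$$
\bar N^{1-r/m}N_\lambda^{r/m}\ge\bar N,
$$
which is \eqref{eq:1.3}. The remaining cases follow by letting $r\uparrow m$ and $a_i\uparrow\infty$. $\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}~(i).}
By \eqref{eq:2.4}, $u(x,\sigma^\alpha)^{1/\alpha}=N_\alpha(x,\sigma;\Omega)$. This function is concave by Theorem~\ref{Theorem:1.3}~(i) with $\Omega_0=\Omega_1=\Omega$. For fixed $x\in\Omega$ we have $u(x,t)/t\to1$ as $t\to0$. So, if $p>1/\alpha$, the positive function $u(x,\sigma^\alpha)^p$ is $o(\sigma)$ as $\sigma\to0$, and it cannot be concave. $\Box$

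\section{Concavity of the heat energy and of the exit law}
For the solution $u$ of \eqref{eq:1.1}--\eqref{eq:1.2} with $f=1$, the heat energy is
$$
H(t;\Omega):=\int_\Omega u(x,t)\,dx .
$$
Its value at $t=\infty$ is the fractional torsional rigidity. More generally, put
$$
H_r(a;\Omega):=\int_\Omega N_r(x,a;\Omega)^r\,dx,
$$
so that $H(t;\Omega)=H_\alpha(t^{1/\alpha};\Omega)$.

\begin{theorem}
\label{Theorem:4.1}
In the cases {\rm (i)} and {\rm (ii)} of Theorem~{\rm\ref{Theorem:1.3}},
$$
H_r(a_\lambda;\Omega_\lambda)^{\frac1{n+r}}\ge(1-\lambda)H_r(a_0;\Omega_0)^{\frac1{n+r}}+\lambda H_r(a_1;\Omega_1)^{\frac1{n+r}} .
$$
In particular, for every $0<\alpha<2$, the quantity $H(\sigma^\alpha;\Omega)^{1/(n+\alpha)}$ is concave in $(\sigma,\Omega)$.
\end{theorem}

We use the Borell--Brascamp--Lieb inequality in the following form; see \cite[Theorem~10.1]{Gardner}.

\begin{proposition}
\label{Proposition:4.1}
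Let $r>0$, and let $g_0,g_1,g_\lambda\in L^1(\R^n)$ be nonnegative with positive integrals. Assume that
$$
g_\lambda(x_\lambda)^{1/r}\ge(1-\lambda)g_0(x_0)^{1/r}+\lambda g_1(x_1)^{1/r}
$$
whenever $g_0(x_0)g_1(x_1)>0$. Then
$$
\|g_\lambda\|_1^{1/(n+r)}\ge(1-\lambda)\|g_0\|_1^{1/(n+r)}+\lambda\|g_1\|_1^{1/(n+r)}.
$$
\end{proposition}
{\bf Proof of Theorem~\ref{Theorem:4.1}.}
Apply Proposition~\ref{Proposition:4.1} to $g_i:=N_r(\cdot,a_i;\Omega_i)^r$. Its hypothesis is \eqref{eq:1.3}, which was proved above in case (i) and will be proved in Section~5 in case (ii). $\Box$
\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{Corollary:1.1}.}
By Theorem~\ref{Theorem:1.3}~(i) with $r=1$, the function $\E_x\min\{T_\Omega,a\}$ is concave in $(x,a,\Omega)$. Every $\phi$ as in (i) can be written as
$$
\phi(T)=\phi(0)+cT+\int_{(0,\infty)}\min\{T,a\}\,d\nu(a),
$$
where $c\ge0$ and $\nu$ is a nonnegative measure. This proves (i). For (ii) we use the identity
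$$
\int_0^\beta Q_{x,\Omega}(b)\,db=\max_{a>0}\big[\E_x\min\{T_\Omega,a\}-(1-\beta)a\big],
$$
in which the maximum is attained at $a=Q_{x,\Omega}(\beta)$. Maximizing a jointly concave function in one variable preserves concavity in the others. $\Box$

\section{Applications}
We first treat nonconstant sources. The resulting theorem is then combined with Theorem~\ref{Theorem:1.3}~(i) to reach higher moments. Finally we show that the range of moments obtained is optimal.

\begin{theorem}
\label{Theorem:5.1}
Let $1\le q<\infty$ and $m:=\alpha+1/q$. For $i\in\{0,1,\lambda\}$, let $f_i\ge0$ be continuous in $\Omega_i\times(0,\infty)$, and put $\varphi_i(x,\sigma):=f_i(x,\sigma^\alpha)^q$. Assume that $\varphi_0$ and $\varphi_1$ are concave, and that
$$
\varphi_\lambda((1-\lambda)P_0+\lambda P_1)\ge(1-\lambda)\varphi_0(P_0)+\lambda\varphi_1(P_1),\qquad P_i\in\Omega_i\times(0,\infty).
$$
Let the functions $u_i\ge0$ satisfy one of the following conditions:
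\begin{itemize}
\item[{\rm (P)}] $1\le\alpha<2$, and $u_i$ is a classical solution of \eqref{eq:1.1}--\eqref{eq:1.2} in $\Omega_i$ with source $f_i$, such that $\partial_tu_i\ge0$;
\item[{\rm (E)}] $0<\alpha<2$, $f_i$ and $u_i$ do not depend on $t$, and $u_i$ is a classical solution of $Lu_i=f_i$ in $\Omega_i$, with $u_i=0$ outside $\Omega_i$.
\end{itemize}
Then the functions $v_i(x,\sigma):=u_i(x,\sigma^\alpha)^{1/m}$ satisfy
$$
v_\lambda((1-\lambda)P_0+\lambda P_1)\ge(1-\lambda)v_0(P_0)+\lambda v_1(P_1),\qquad P_i\in\overline{\Omega_i}\times[0,\infty).
$$
\end{theorem}
{\bf Proof.}
Consider case (P). Fix $0<a_0,a_1<\infty$, and let $W$ be the concave convolution of $v_0|_{Q_0}$ and $v_1|_{Q_1}$. By \eqref{eq:3.1} it suffices to prove that $W\le v_\lambda$ in $Q_\lambda$.

Otherwise $W^m-v_\lambda^m$ attains a positive maximum at some $P=(x,\sigma)$. By \eqref{eq:3.7}, $W$ vanishes for $\sigma=0$ and for $x\in\partial\Omega_\lambda$. Hence $x\in\Omega_\lambda$ and $0<\sigma\le a_\lambda$. Let $k$ be the left derivative of the concave function $W(x,\cdot)$ at $\sigma$. At the maximum point we have
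$$
mW^{m-1}k\ge\partial_\sigma(v_\lambda^m)\ge0,\qquad L(W^m)>L(v_\lambda^m).
$$
Thus $k\ge0$. Since $\partial_t=\alpha^{-1}\sigma^{1-\alpha}\partial_\sigma$ and $1+\alpha-m=1-1/q$, the equation for $u_\lambda$ gives
\begin{equation}
\label{eq:5.1}
W^{1-1/q}L(W^m)>W^{1-1/q}\varphi_\lambda^{1/q}-\frac m\alpha\,k\,W^\alpha\sigma^{1-\alpha}\qquad\mbox{at}\quad P .
\end{equation}

Now apply Lemma~\ref{Lemma:3.2} at $P$. For $j\in J$ we have $\sigma_j>0$, and \eqref{eq:3.8} with $h<0$ yields $k\le\partial_\sigma v_{i(j)}(P_j)$. By \eqref{eq:3.9} and the equations for $u_0$ and $u_1$,
\begin{equation}
\label{eq:5.2}
W^{1-1/q}L(W^m)(P)\le\sum_{j\in J}\lambda_jV_j^{1-1/q}\varphi_{i(j)}(P_j)^{1/q}
-\frac m\alpha\,k\sum_{j\in J}\lambda_jV_j^\alpha\sigma_j^{1-\alpha}.
\end{equation}
The assumptions on the $\varphi_i$ imply
$$
\sum_{j\in J}\lambda_j\varphi_{i(j)}(P_j)\le\varphi_\lambda(P).
$$
To see this, approximate the points $P_j$, $j\notin J$, by interior points, and use the nonnegativity of $\varphi_0,\varphi_1$ and the continuity of $\varphi_\lambda$. By H\"older's inequality, the first sum in \eqref{eq:5.2} is therefore at most $W(P)^{1-1/q}\varphi_\lambda(P)^{1/q}$.

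Since $\alpha\ge1$, Jensen's inequality gives
$$
\sum_{j\in J}\lambda_jV_j^\alpha\sigma_j^{1-\alpha}\ge W(P)^\alpha\Big(\sum_{j\in J}\lambda_j\sigma_j\Big)^{1-\alpha}\ge W(P)^\alpha\sigma^{1-\alpha}.
$$
So \eqref{eq:5.2} contradicts \eqref{eq:5.1}.

In case (E) we take $a_0=a_1=0$ and argue in the same way. The terms containing $k$ are absent, and they were the only place where $\alpha\ge1$ was used. $\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}~(ii).}
The comparison principle gives $u\ge0$, and then $u(\cdot,t+h)\ge u(\cdot,t)$ for $h>0$. Thus $\partial_tu\ge0$, and Theorem~\ref{Theorem:5.1} applies with $\Omega_0=\Omega_1=\Omega$. $\Box$
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.3}~(ii).}
In view of part (i), we may assume that $\alpha<r\le1+\alpha$. Put $p:=r/\alpha>1$ and $q:=1/(r-\alpha)\ge1$. For $\beta>0$ let
$$
M_\beta(x,t):=\E_x\min\{\tau_\Omega,t\}^\beta=\beta\int_0^ts^{\beta-1}S(x,s)\,ds .
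$$
By \eqref{eq:2.3} with $\omega(s)=ps^{p-1}$,
\begin{equation}
\label{eq:5.3}
\partial_tM_p+LM_p=pM_{p-1}\quad\mbox{in}\quad D,\qquad
LM_p(\cdot,\infty)=pM_{p-1}(\cdot,\infty)\quad\mbox{in}\quad\Omega ,
\end{equation}
where the second identity follows by letting $t\to\infty$. Moreover,
$$
M_{p-1}(x,\sigma^\alpha)^q=N_{r-\alpha}(x,\sigma;\Omega),\qquad 0<r-\alpha\le1 .
$$
Hence, by part (i), the sources $pM_{p-1}$ associated with $\Omega_0,\Omega_1,\Omega_\lambda$ satisfy the assumptions of Theorem~\ref{Theorem:5.1}. Being positive and power concave, they are locally Lipschitz. So the solutions in \eqref{eq:5.3} are classical, by (a) and (c) of Section~2.

Clearly $\partial_tM_p\ge0$, and $m=\alpha+1/q=r$. If $\alpha\ge1$, case (P) gives \eqref{eq:1.3} for finite $a_i$, and then for all $a_i$ by monotone convergence. If $a_0=a_1=\infty$, we use case (E). $\Box$
\vspace{5pt}

It remains to prove Theorem~\ref{Theorem:1.3}~(iii). The failure of concavity is caused by a single long jump, from the tip of a narrow cone to its wide part.

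\begin{proposition}
\label{Proposition:5.1}
Let $n\ge2$, $r>1+\alpha$ and
$$
\Omega_\epsilon:=\{(x_1,x')\in\R\times\R^{n-1}:0<x_1<1,\ |x'|<\epsilon x_1\}.
$$
Then $N_r(\cdot,\infty;\Omega_\epsilon)$ is not concave for all sufficiently small $\epsilon>0$.
\end{proposition}
{\bf Proof.}
Put $p:=r/\alpha>1$, $\tau:=\tau_{\Omega_\epsilon}$ and $u(x):=\E_x\tau^p$. Define $\eta$ and $\Psi$ by
$$
\eta^{r-\alpha}=\epsilon^{n-1+\alpha},\qquad\Psi(s):=\epsilon^r\big(s^r+\eta^{r-\alpha}s^\alpha\big),
$$
and let $M(s):=\sup\{u(x):x_1\le s\}$. Constants $C$ are independent of $\epsilon$.

{\em Step 1: an upper bound.}
Let $0<s\le1$ and let $x\in\Omega_\epsilon$ satisfy $x_1\le s$. Denote by $\zeta$ the exit time from $\Omega_\epsilon\cap\{x_1<2s\}$. This set lies in a cylinder of radius $2\epsilon s$. Projecting the process onto $\R^{n-1}$ and scaling, we obtain
\begin{equation}
\label{eq:5.4}
\E_x\zeta^\beta\le C_\beta(\epsilon s)^{\alpha\beta}\qquad\mbox{for every}\quad\beta>0 .
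\end{equation}
In the same way, $M\le C\epsilon^r$ everywhere.

Let $\psi$ be a smooth function on $\R$ with $0\le\psi\le1$, $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Dynkin's formula for $\psi(x_1/s)$ gives
\begin{equation}
\label{eq:5.5}
\Pb_x(X_\zeta\in\Omega_\epsilon)\le Cs^{-\alpha}\E_x\zeta\le C\epsilon^\alpha .
\end{equation}
By the Ikeda--Watanabe formula \cite{IW}, the law of $X_\zeta$ has, on $\{z:z_1>4s\}$, the density
\begin{equation}
\label{eq:5.6}
A\,\E_x\int_0^\zeta|z-X_t|^{-n-\alpha}\,dt\le C(\epsilon s)^\alpha z_1^{-n-\alpha}.
\end{equation}
The strong Markov property gives $\E_x(\tau-\zeta)^p=\E_xu(X_\zeta)$. Hence \eqref{eq:5.4}--\eqref{eq:5.6} imply
\begin{equation}
\label{eq:5.7}
M(s)\le C(\epsilon s)^r+C\epsilon^\alpha M(4s)+C\eta^{r-\alpha}s^\alpha\int_s^1M(\rho)\rho^{-1-\alpha}\,d\rho .
\end{equation}

Let $\Gamma:=\sup_{s\ge\eta}M(s)/\Psi(s)$, which is finite. For $\eta<\delta<1$ we have
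\begin{equation}
\label{eq:5.8}
\epsilon^{-r}\int_\eta^\delta\Psi(\rho)\rho^{-1-\alpha}\,d\rho\le C\big(\delta^{r-\alpha}+\eta^{r-\alpha}|\log\eta|\big).
\end{equation}
In the integral in \eqref{eq:5.7}, use $M\le\Gamma\Psi$ for $\rho\le\delta$ and $M\le C\epsilon^r$ for $\rho>\delta$. This gives
$$
\Gamma\le C\delta^{-\alpha}+C\big(\epsilon^\alpha+\delta^{r-\alpha}+\eta^{r-\alpha}|\log\eta|\big)\Gamma .
$$
Fixing $\delta$ small, we conclude that for all small $\epsilon$
\begin{equation}
\label{eq:5.9}
M(s)\le C\Psi(s),\qquad s\ge\eta .
\end{equation}

{\em Step 2: the profile near the tip.}
Fix $b\ge1$, and take $s=b\eta$ and $x=(s,0)$. Then $\Psi(s)=(\epsilon\eta)^r(b^r+b^\alpha)$. After translation by $-x$ and dilation by $(\epsilon s)^{-1}$, the set $\Omega_\epsilon\cap\{x_1<2s\}$ becomes
$$
\{z:|z_1|<1/\epsilon,\ |z'|<1+\epsilon z_1\}.
$$
These sets converge locally to the cylinder $\{|z'|<1\}$ and are contained in $\{|z'|<2\}$. The exit times converge almost surely, and by dominated convergence
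\begin{equation}
\label{eq:5.10}
\E_x\zeta^\beta=(c_\beta+o(1))(\epsilon s)^{\alpha\beta}\qquad\mbox{as}\quad\epsilon\to0,
\end{equation}
where $c_\beta>0$ does not depend on $b$.

Outside the event ${\cal G}:=\{X_\zeta\in\Omega_\epsilon\}$ we have $\tau=\zeta$. By \eqref{eq:5.4}, \eqref{eq:5.5} and the Cauchy--Schwarz inequality, $\E_x[\zeta^p;{\cal G}]=o((\epsilon\eta)^r)$. By \eqref{eq:5.9}, $\E_x(\tau-\zeta)^p=O((\epsilon\eta)^r)$. Minkowski's inequality on ${\cal G}$ then shows that
\begin{equation}
\label{eq:5.11}
u(x)=\E_x\zeta^p+\E_xu(X_\zeta)+o((\epsilon\eta)^r).
\end{equation}

We split $\E_xu(X_\zeta)$ according to the first coordinate $z_1$ of $X_\zeta$. The part $z_1\le\sqrt\eta$ is $o((\epsilon\eta)^r)$, by \eqref{eq:5.5}, \eqref{eq:5.6}, \eqref{eq:5.9} and \eqref{eq:5.8} with $\delta=\sqrt\eta$. For $z_1>\sqrt\eta$ and $t<\zeta$, we have $|z-X_t|=(1+o(1))|z|$ uniformly. By \eqref{eq:5.6}, the remaining part equals $(1+o(1))I_\epsilon\,\E_x\zeta$, where
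$$
I_\epsilon:=A\int_{\Omega_\epsilon\cap\{z_1>\sqrt\eta\}}u(z)|z|^{-n-\alpha}\,dz
$$
does not depend on $b$.

By \eqref{eq:5.8} and \eqref{eq:5.9}, $I_\epsilon\le C\epsilon^{n-1+r}$. Conversely, each point of $\{1/2<z_1<3/4,\ |z'|<\epsilon/4\}$ is the center of a ball of radius $\epsilon/8$ contained in $\Omega_\epsilon$. So $u\ge\epsilon^r/C$ on this set, and $I_\epsilon\ge\epsilon^{n-1+r}/C$. Hence every sequence $\epsilon\to0$ has a subsequence along which $c_1I_\epsilon/\epsilon^{n-1+r}$ converges to some $B\in(0,\infty)$. By \eqref{eq:5.10}, \eqref{eq:5.11} and the definition of $\eta$, along this subsequence
\begin{equation}
\label{eq:5.12}
\frac{u(b\eta,0)^{1/r}}{\epsilon\eta}\longrightarrow g(b):=\big(c_pb^r+Bb^\alpha\big)^{1/r}\qquad\mbox{for every}\quad b\ge1 .
\end{equation}

{\em Step 3: conclusion.}
Suppose that $u^{1/r}=N_r(\cdot,\infty;\Omega_\epsilon)$ is concave along some sequence $\epsilon\to0$. Then, by \eqref{eq:5.12}, the function $g(b)-c_p^{1/r}b$ is concave and positive on $[1,\infty)$, and hence nondecreasing. On the other hand it is $O(b^{1+\alpha-r})$ as $b\to\infty$, so it tends to zero because $r>1+\alpha$. This contradiction proves the proposition, and completes the proof of Theorem~\ref{Theorem:1.3}. $\Box$

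\begin{remark}
{\rm The threshold $1+\alpha$ in Proposition~\ref{Proposition:5.1} is the exponent at which the function $\Lambda$ in \eqref{eq:3.5} ceases to be convex. Letting $a\to\infty$, we also see that, for $r>1+\alpha$ and small $\epsilon$, the truncated moment $N_r(\cdot,a;\Omega_\epsilon)$ is not concave when $a$ is large.}
\end{remark}

\begin{thebibliography}{99}
\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, J. Math. Pures Appl. {\bf 76} (1997), 265--288.
\bibitem{BKM} R. Ba\~nuelos, T. Kulczycki and P. J. M\'endez-Hern\'andez, On the shape of the ground state eigenfunction for stable processes, Potential Anal. {\bf 24} (2006), 205--221.
\bibitem{BS} M. Bianchini and P. Salani, Power concavity for solutions of nonlinear elliptic problems in convex domains, in: Geometric Properties for Parabolic and Elliptic PDE's, Springer INdAM Ser. {\bf 2}, 2013.
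\bibitem{Book} K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song and Z. Vondra\v cek, Potential Analysis of Stable Processes and its Extensions, Lecture Notes in Math. {\bf 1980}, Springer, 2009.
\bibitem{Borell} C. Borell, Greenian potentials and concavity, Math. Ann. {\bf 272} (1985), 155--160.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. {\bf 22} (1976), 366--389.
\bibitem{Gardner} R. J. Gardner, The Brunn--Minkowski inequality, Bull. Amer. Math. Soc. {\bf 39} (2002), 355--405.
\bibitem{GI} A. Greco and A. Iannizzotto, Existence and convexity of solutions of the fractional heat equation, arXiv:1606.00379.
\bibitem{IW} N. Ikeda and S. Watanabe, On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes, J. Math. Kyoto Univ. {\bf 2} (1962), 79--95.
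\bibitem{IS} K. Ishige and P. Salani, Parabolic power concavity and parabolic boundary value problems, Math. Ann. {\bf 358} (2014), 1091--1117; arXiv:1307.6482.
\bibitem{IS2} K. Ishige and P. Salani, Parabolic Minkowski convolutions of solutions to parabolic boundary value problems, Adv. Math. {\bf 287} (2016), 640--673.
\bibitem{Ken} A. U. Kennington, Power concavity and boundary value problems, Indiana Univ. Math. J. {\bf 34} (1985), 687--704.
\bibitem{Kul} T. Kulczycki, On concavity of solutions of the Dirichlet problem for the equation $(-\Delta)^{1/2}\varphi=1$ in convex planar regions, J. Eur. Math. Soc. {\bf 19} (2017), 1361--1420.
\bibitem{LiShi} J. Li and S. Shi, Strict concavity of the torsion function for the restricted half-Laplacian in bounded convex domains, arXiv:2608.19586.
\bibitem{LSZ} Y. Liu, S. Shi and Y. Zhang, Sharp power concavity for fractional torsion and Poisson problems in bounded convex domains, arXiv:2612.16891.
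\bibitem{RS} X. Ros-Oton and J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, J. Math. Pures Appl. {\bf 101} (2014), 275--302.
\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, Comm. Pure Appl. Math. {\bf 60} (2007), 67--112.
\end{thebibliography}

\end{document}
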